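\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Z}{\mathsf{S}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Four neurons suffice for universality in\\ spiking neural P systems with standard rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of neurons in the smallest universal spiking neural P system with standard rules. Neary proved that at least 4 neurons are needed and gave a system with 17, which he later reduced to 7. The lower bound had been attained only with extended rules. We attain it with standard rules. Our 4-neuron system is deterministic, uses no delays, and is strongly universal in Korec's sense. It simulates 3-counter machines in linear time, so its overhead on Turing machines is exponential, which is known to be unavoidable. We also show that 4 neurons are necessary and sufficient to compute every unary partial recursive function without encoding, and to generate every recursively enumerable set of positive integers. Finally, with a more relaxed encoding, 4 neurons give universality even when forgetting rules are also forbidden.
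\end{abstract}

\section{Introduction}
Spiking neural P systems (SN P systems) were introduced and proved universal by Ionescu, P\u{a}un and Yokomori~\cite{IPY}. P\u{a}un and P\u{a}un~\cite{PP} began the search for universal systems with few neurons. The search has covered both \emph{standard} rules, where a firing neuron emits one spike, and \emph{extended} rules, where it may emit many. Table~\ref{tab:history} lists the main steps.

Neary~\cite{N09} showed that no system with 3 neurons is universal. He simulated 3-counter machines in linear time using 5 neurons with extended rules, or 17 neurons with standard rules. He also gave an extended system with 4 neurons that has a double-exponential overhead on Turing machines. For standard rules he considered it likely that the lower bound of 4 could be raised. He later reduced the upper bound to 11~\cite{N10} and then to 7~\cite{N15}, which is the smallest value known to us.

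We show that the answer for standard rules is exactly 4. Our system simulates 3-counter machines in linear time, so it has one neuron fewer than the system of~\cite[Theorem~1]{N09} while using the weaker type of rule. One feature of that system is not retained: our second input, which holds the program of a universal machine, is multiplied by a constant. The argument and the result are not encoded.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l}
neurons, & neurons, & source\\
standard rules & extended rules & \\ \hline
84 & 49 & P\u{a}un and P\u{a}un~\cite{PP}\\
67 & 41 & Zhang, Zeng and Pan~\cite{ZZP}\\
 & 10 & Pan and Zeng~\cite{PZ}\\
17 & 5 and 4 & Neary~\cite{N09}\\
11 & & Neary~\cite{N10}\\
7 & 4 & Neary~\cite{N15}\\
\textbf{4} & & \textbf{Section~\ref{sec:small}}\\ \hline
\end{tabular}
\caption{Universal SN P systems with the usual output convention. The lower bound for both columns is 4.}\label{tab:history}
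\end{table}

Several ideas come from earlier work. Representing the current instruction by a number of spikes goes back to Neary (see~\cite{N09}) and is also used in~\cite{PZ}. From~\cite{N09} we also take the ideas of storing an instruction and a counter in the same neuron, and of refilling the control with a fixed number of spikes after each instruction. The 17-neuron system devotes six neurons to refilling. In our system the three counter neurons do this themselves.

Sections~\ref{sec:snp} and~\ref{sec:cm} contain the definitions. Section~\ref{sec:small} gives the constructions, and Section~\ref{sec:lower} shows that their size is optimal.

\section{SN P systems}\label{sec:snp}
\begin{definition}
An \emph{SN P system} consists of neurons $\sigma_1,\dots,\sigma_m$, a set of synapses $(i,j)$ with $i\ne j$, an input neuron and an output neuron. Each neuron has an initial number of spikes and finitely many rules of two kinds:
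\begin{enumerate}
\item firing rules $E/s^b\to s;d$, where $E$ is a regular expression over $\{s\}$, $b\ge1$ and $d\ge0$;
\item forgetting rules $s^e\to\lambda$, where $e\ge1$ and $s^e$ matches the expression of no firing rule of that neuron.
\end{enumerate}
\end{definition}

We call the number $n$ of spikes in a neuron its \emph{content}. A firing rule is applicable if $n\ge b$ and $s^n\in L(E)$. It consumes $b$ spikes and, after a delay of $d$ steps during which the neuron is closed, sends one spike along each outgoing synapse. A forgetting rule is applicable if $n=e$, and it empties the neuron. In each step, every open neuron with an applicable rule applies one. Extended firing rules send $p$ spikes, for some $1\le p\le b$.

All our rules are standard and have $d=0$, so a spike sent in one step is available in the next. We omit $d$, and we omit $E$ when $E=s^b$. A system is \emph{deterministic} if no neuron has two rules applicable to the same content. It \emph{halts} when the input has been read and no rule is applicable or pending.

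The input is a binary word. As in~\cite{N09}, if its $i$th symbol is 1, then the input neuron gains a spike that is available at time $t_i$. The output $\Pi(w)$ is the time between the first two firings of the output neuron. The value 0 is signalled by a halting computation in which that neuron fires exactly once. A nondeterministic system without input \emph{generates} the set of its possible positive outputs.

Fix a G\"odel enumeration $\phi_1,\phi_2,\dots$ of the unary partial recursive functions, given by Turing machines.

\begin{definition}
A system $\Pi$ is \emph{universal} if there are recursive functions $f$ and $g$ such that $\phi_x(y)=f(\Pi(g(x,y)))$ for all $x$ and $y$, where either side is defined only if the other is.
\end{definition}

\section{Counter machines}\label{sec:cm}
\begin{definition}
A \emph{3-counter machine} has counters $c_1,c_2,c_3$ holding natural numbers, and instructions $q_1,\dots,q_h$. It starts at $q_1$ with its input in $c_1,c_2$ and with $c_3=0$. It halts at $q_h$ with its output in $c_3$. Every other instruction has one of two forms:
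\begin{itemize}
\item $q_i:INC(j),q_l$ adds 1 to $c_j$ and continues at $q_l$;
\item $q_i:DEC(j),q_l,q_k$ subtracts 1 from $c_j$ and continues at $q_l$ if $c_j>0$, and continues at $q_k$ otherwise.
\end{itemize}
\end{definition}

We assume that $c_1=c_2=0$ on halting. Two extra $DEC$ instructions ensure this, at a cost linear in the input and the running time.

Given a spare counter, another counter can be multiplied or divided by a constant, and so can serve as a stack~\cite{FMR,M}. A 3-counter machine can therefore replace $(y,x)$ by $(2y+1)2^x$, run a Turing machine on the binary digits of this number using two stacks, and convert the result to a number. Hence such machines compute every partial recursive function of one or two arguments. In particular, one of them computes $(y,x)\mapsto\phi_x(y)$, with an exponential overhead for each fixed Turing machine $x$.

Korec's notion of strong universality~\cite{K} allows the program to be encoded, but not the argument or the result. Accordingly, we call $\Pi$ \emph{strongly universal} if there is a recursive function $g$ such that
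\[
\Pi(10^{y-1}10^{g(x)-1}1)=\phi_x(y)\qquad\text{for all }x,y\ge1.
\]
The version stated for SN P systems in~\cite{N09} has $g(x)=x$. We will have $g(x)=\kappa x$ for a constant $\kappa$.

\section{Small universal SN P systems}\label{sec:small}
We first give the main system $\Pi_C$. The other systems are modifications of it.

\begin{theorem}\label{thm:main}
For every 3-counter machine $C$ there are a constant $\kappa$ and a deterministic SN P system $\Pi_C$, with 4 neurons and standard rules without delay, that behaves as follows on the input $10^{x_1-1}10^{\kappa x_2-1}1$, where $x_1,x_2\ge1$.

If $C$ halts on $(x_1,x_2)$ in time $t$ with output $x_o$, then $\Pi_C$ halts in time $O(t+x_1+x_2+x_o)$ with output $x_o$, and its output neuron fires at most twice. Otherwise $\Pi_C$ runs forever and its output neuron never fires.
\end{theorem}

\begin{proof}
Let $C$ have $h$ instructions, and put
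\[
K=3h+4,\qquad P=2K,\qquad N=6K+75,\qquad \kappa=9K.
\]
Each of $\sigma_1,\sigma_2,\sigma_3$ has a synapse to each of the other three neurons. The input neuron is $\sigma_3$. The output neuron is $\sigma_4$, and it has no synapse to another neuron.

Table~\ref{tab:rules} gives the rules of $\sigma_1$, $\sigma_2$ and $\sigma_4$. It also divides the odd contents of $\sigma_2$, other than $10P+5$, into \emph{marks}, \emph{holes} and \emph{plain} numbers. Each class is ultimately periodic and so is given by a regular expression. Note that 3 is plain.

We define the rules of $\sigma_3$ one content at a time. At the end of the proof we check that they form a finite set of standard rules.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
neuron & content $n$ & action\\ \hline
$\sigma_1$ & $n\ge1$ & fire, consuming 1\\ \hline
$\sigma_2$ & $n$ even & none\\
 & $n=10P+5$ & fire, consuming 2\\
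 & mark: $n=vP+3$ with $v\ge1$ & fire, consuming $P+2$\\
 & hole: $n\equiv5\pmod P$, $n\ne10P+5$ & none\\
 & plain: every other odd $n$ & fire, consuming 1\\ \hline
$\sigma_4$ & $2\le n\le36$, $n\not\equiv1\pmod3$ & forget\\
 & $n=N-3$ & fire, consuming $N-3$\\
 & $n$ odd, $n\ge N$ & fire, consuming 1\\ \hline
\end{tabular}
\caption{The rules of $\sigma_1$, $\sigma_2$ and $\sigma_4$. Contents not listed have no rule.}\label{tab:rules}
\end{table}

\subsection{Algorithm overview}
Neuron $\sigma_j$ stores counter $c_j$, and $\sigma_3$ also stores the current instruction. An instruction is simulated in two stages. First $\sigma_3$ fires in a prescribed pattern, which updates $\sigma_1$ and $\sigma_2$ and costs $\sigma_3$ many spikes. Then $\sigma_3$ is refilled with a fixed number of spikes, with $\sigma_2$ acting as the timer. The cost of the first stage is chosen so that, after refilling, $\sigma_3$ encodes the next instruction and the new value of $c_3$.

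We write $\F$ for a step in which $\sigma_3$ fires, and $\Z$ for a step in which it applies no rule. Tuples list the contents of $\sigma_1,\sigma_2,\dots$ in order. The \emph{load} of a step is the number of spikes sent to $\sigma_4$. Table~\ref{tab:steps} follows directly from Table~\ref{tab:rules}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
$\sigma_2$ & step & change in $\sigma_1$ & change in $\sigma_2$ & $\sigma_3$ receives & load\\ \hline
even & $\F$ & $0$ & $+2$ & 1 & 2\\
even & $\Z$ & $-1$ & $+1$ & 1 & 1\\
plain & $\F$ & $+1$ & $+1$ & 2 & 3\\
plain & $\Z$ & $0$ & $0$ & 2 & 2\\
mark & $\F$ & $+1$ & $-P$ & 2 & 3\\
mark & $\Z$ & $0$ & $-P-1$ & 2 & 2\\ \hline
\end{tabular}
\caption{The effect of a step that begins with $\sigma_1$ nonempty.}\label{tab:steps}
\end{table}

For the contents of $(\sigma_1,\sigma_2)$ we use the abbreviations
\[
[u,v]=(u,\,vP+3),\qquad \ev{u,v}=(u,\,vP+2).
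\]
For $u\ge1$, Table~\ref{tab:steps} gives
\begin{equation}\label{eq:moves}
\begin{aligned}
{[u,v]}&\xrightarrow{\F}[u+1,v-1], &\quad [u,v]&\xrightarrow{\Z}\ev{u,v-1} &\quad&(v\ge1),\\
\ev{u,v}&\xrightarrow{\F^K}\ev{u,v+1}, & \ev{u,v}&\xrightarrow{\Z}[u-1,v] &&(v\ge0).
\end{aligned}
\end{equation}

\subsection{Refilling $\sigma_3$}
Let $W$ be a large even constant, fixed in Section~\ref{sec:scripts}. For $n\ge1$ we call the content $nW$ of $\sigma_3$ \emph{station} $n$. We give $\sigma_3$ the rule
\[
(s^W)^+/s\to s.
\]
No other even content of $\sigma_3$ will have a rule, and neither will any content $nW\pm1$.

\begin{lemma}\label{lem:refill}
Let $u,n\ge1$ and $v\ge0$. From $(u+1,\,vP+7,\,nW)$ the system reaches $(u,\,vP+3,\,(n+K-3)W+5)$, in a number of steps independent of $u$, $v$ and $n$.
\end{lemma}
\begin{proof}
If $m$ is plain, then
\[
(u+1,m,nW)\xrightarrow{\F}(u+2,m+1,nW+1)\xrightarrow{\Z}(u+1,m+2,nW+2).
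\]
If $m+2$ is also plain, then $\sigma_3$ now gains 2 spikes per step until it reaches the next station, while $\sigma_1$ and $\sigma_2$ do not change. The $K-2$ numbers $vP+7,vP+9,\dots,(v+1)P+1$ are all plain. So $\sigma_3$ reaches station $n'=n+K-3$ when $\sigma_2$ holds $(v+1)P+1$. The next four steps are
\begin{align}
(u+1,\,(v+1)P+1,\,n'W)&\xrightarrow{\F}(u+2,\,(v+1)P+2,\,n'W+1)\label{eq:arrive}\\
&\xrightarrow{\Z}(u+1,\,(v+1)P+3,\,n'W+2)\notag\\
&\xrightarrow{\Z}(u+1,\,vP+2,\,n'W+4)\notag\\
&\xrightarrow{\Z}(u,\,vP+3,\,n'W+5),\notag
\end{align}
which proves the lemma.
\end{proof}

Each refill is prepared by a word
\[
T(d,p)=\F^3\,\Z\,\F^{Kp}\,\Z^{2d}\,\F^2\,\Z\qquad(d,p\ge0).
\]
Suppose that $u\ge1$ and $v\ge4$, and that
\begin{equation}\label{eq:uv}
u'=u+1-d\ge1,\qquad v'=v-4+p-d\ge0.
\end{equation}
Then \eqref{eq:moves} gives
\[
[u,v]\xrightarrow{\F^3\Z}\ev{u+3,v-4}\xrightarrow{\F^{Kp}\Z^{2d}}\ev{u'+2,v'}\xrightarrow{\F^2\Z}(u'+1,\,v'P+7).
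\]
So if $T(d,p)$ ends with $\sigma_3$ at station $n'-K+3$, Lemma~\ref{lem:refill} leads to $[u',v']$ with $n'W+5$ spikes in $\sigma_3$.

\subsection{Programming $\sigma_3$}\label{sec:scripts}
In the following subsections we attach words over $\{\F,\Z\}$ to stations. Only finitely many different words occur, and they do not depend on $W$. Let $L$ be an even upper bound on the total length of the words attached to one station, including the steps of any test. Put
\[
G=2L+10,\qquad W=(L+2)G.
\]
The \emph{slots} of station $n$ are the odd numbers $nW+5-kG$ for $0\le k\le L$, and we refer to them by $k$. Slot 0 is where a refill ends. Every slot is at least $(n-1)W+5+2G$.

\paragraph{Scripts.}
A \emph{script} is a word $\F\Z^{a_1}\cdots\F\Z^{a_m}$ for which we know how many spikes $\sigma_3$ receives in each step. This number is always 1 or 2. Let $\rho_k$ be the total received during the factor $\F\Z^{a_k}$.

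To make $\sigma_3$ execute the script from a content $z_1$, we take unused slots $z_2>\dots>z_m$ of the same station, all below $z_1$. We also take a \emph{target} $z_{m+1}<z_m$, which is either a slot or, if the script ends in $\F\Z$, a lower station. We add the rules
\[
s^{z_k}/s^{\,z_k-z_{k+1}+\rho_k}\to s\qquad(1\le k\le m).
\]
The number of spikes consumed lies between 1 and $z_k$, because $\rho_k\le2L<z_{k+1}$.

After the step in which the $k$th rule is applied, the content of $\sigma_3$ is $z_{k+1}$ minus the number of spikes still to arrive during $\Z^{a_k}$. If $z_{k+1}$ is a slot, the $2L$ contents just below it have no rule. If it is a station, the script will always end with some $T(d,p)$, so the only content passed is $z_{k+1}-1$, which has no rule. In both cases $\sigma_3$ is silent for exactly $a_k$ steps and then holds $z_{k+1}$. Hence it executes the script and ends at the target.

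\paragraph{Tests.}
A \emph{test} occupies two consecutive slots $z$ and $z'=z-G$, and has the rule $s^z/s^{G+5}\to s$. This rule leaves $z'-5$ spikes. We use it in two situations.
\begin{enumerate}
\item[(i)] The test begins at $[u,v]$ with $u\ge1$ and $v\ge2$. Then $\sigma_3$ passes through $z'-3$ and $z'-1$ to $z'$. The steps are $\F\Z\Z$, and they lead to $[u,v-2]$.
\item[(ii)] Exactly one of $\sigma_1$ and $\sigma_2$ fires in the first step. Then $\sigma_3$ holds $z'-4$ after that step.
\end{enumerate}
One script starts at $z'$ and another at $z'-4$, and they use disjoint sets of lower slots. No script leads to $z'$, so the rule at $z'-4$ does not disturb the argument above.

Slots are allocated in order, at most one for each letter $\F$. Slot $L$ therefore remains free, and we use it for halting.

\subsection{Encoding a configuration of $C$ and reading the input}\label{sec:input}
Suppose $C$ is about to execute $q_i$ with counter values $x_1,x_2,x_3$. Put
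\[
u=x_1+1,\qquad v=9(x_2+1),\qquad \nu(i,x_3)=K+hx_3+i.
\]
This configuration is encoded by $[u,v]$ in $(\sigma_1,\sigma_2)$, with $\sigma_3$ at slot 0 of station $\nu(i,x_3)$. Different pairs $(i,x_3)$ have different stations.

Let $U=\nu(1,0)W$. The initial contents are $(3,\,10P+5,\,U-4,\,0)$, and $\sigma_3$ has the rule $s^{U-3}/s^2\to s$. The content $U-3$ is odd and lies between slots 1 and 0 of its station, so no script or refill visits it.

After the first input spike, $\sigma_1,\sigma_2,\sigma_3$ all fire in every step. Neuron $\sigma_1$ gains one spike per step and the other two do not change. The second input spike silences $\sigma_3$ for one step:
\[
\begin{array}{ll}
t_1: & (3,\ 10P+5,\ U-3),\\
t_{x_1+1}: & (x_1+3,\ 10P+5,\ U-2),\\
t_{x_1+2}: & (x_1+3,\ 10P+4,\ U).
\end{array}
\]
Now $\sigma_3$ is at a station and $\sigma_2$ is even. So $\sigma_2$ gains two spikes per step and the other two do not change. The last input spike is present $\kappa x_2-1$ steps later:
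\[
t_{x_1+\kappa x_2+1}:\quad (x_1+3,\ (9x_2+10)P+2,\ U+1).
\]
This is the right-hand side of \eqref{eq:arrive} with $n'=\nu(1,0)$. Three steps later the system encodes the initial configuration of $C$.

\subsection{$\Pi_C$ simulating $INC$ instructions}
Table~\ref{tab:scripts} gives the scripts attached to station $\nu=\nu(i,x_3)$ for $i<h$. The first script starts at slot 0. If there is a test, it is the target of the first script.

A script that ends with $T(d,p)$ has station $\nu'-K+3$ as its target, where $\nu'$ is the station of the next configuration of $C$. The number $\nu'$ is determined by $i$, $x_3$ and the outcome of the test. Since $K+1\le\nu'\le\nu+2h-1$, we have $4\le\nu'-K+3<\nu$, so the target is indeed a lower station.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
instruction & first script & after outcome (i) & after outcome (ii)\\ \hline
$INC(1)$ & $T(0,4)$ & &\\
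$INC(2)$ & $T(1,14)$ & &\\
$INC(3)$, $DEC(3)$ & $T(1,5)$ & &\\
$DEC(1)$ & $\F\Z^4$, then test & $T(1,10)$ & $\F^K\Z\,T(1,8)$\\
$DEC(2)$ & $\F^{10}$, then test & $T(11,18)$ & $\F^{4K-2}\Z\,T(10,19)$\\ \hline
\end{tabular}
\caption{The scripts of $\sigma_3$. Outcome (i) leads to $q_l$ and outcome (ii) to $q_k$.}\label{tab:scripts}
\end{table}

By Lemma~\ref{lem:refill}, this choice of target takes care of the next instruction and of $c_3$. It remains to check $\sigma_1$ and $\sigma_2$, starting from $[u,v]$ with $u\ge1$ and $v\ge9$. By \eqref{eq:uv}, the words $T(0,4)$, $T(1,14)$ and $T(1,5)$, each followed by a refill, give $[u+1,v]$, $[u,v+9]$ and $[u,v]$. These are the values required for the three $INC$ instructions.

\subsection{$\Pi_C$ simulating $DEC$ instructions}
The instruction $DEC(3)$ needs no test, because the station determines whether $x_3=0$.

For $DEC(1)$, the first script gives
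\begin{align*}
[u,v]&\xrightarrow{\F}[u+1,v-1]\xrightarrow{\Z}\ev{u+1,v-2}\xrightarrow{\Z}[u,v-2]\\
&\xrightarrow{\Z}\ev{u,v-3}\xrightarrow{\Z}[u-1,v-3].
\end{align*}
If $x_1>0$, the test has outcome (i) and gives $[u-1,v-5]$. Since $v-5\ge4$, the word $T(1,10)$ and the refill give $[u-1,v]$.

If $x_1=0$, then $\sigma_1$ is empty at the test, and only $\sigma_2$ and $\sigma_3$ fire. This is outcome (ii). Neuron $\sigma_1$ receives two spikes and $\sigma_2$ receives one, so
\[
[0,v-3]\xrightarrow{\F}\ev{2,v-4}\xrightarrow{\F^K\Z}[1,v-3].
\]
Then $T(1,8)$ and the refill give $[1,v]$.

For $DEC(2)$, suppose first that $x_2>0$, so that $v\ge18$. The first script gives $[u+10,v-10]$. The test has outcome (i) and gives $[u+10,v-12]$. Then $T(11,18)$ and the refill give $[u,v-9]$.

If $x_2=0$, then $v=9$, and since 3 is plain we have
\[
[u,9]\xrightarrow{\F^9}(u+9,3)\xrightarrow{\F}(u+10,4).
\]
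Neuron $\sigma_2$ is silent at the test, so the outcome is (ii), and
\[
(u+10,4)\xrightarrow{\F}(u+10,6)\xrightarrow{\F^{4K-2}}\ev{u+10,4}\xrightarrow{\Z}[u+9,4].
\]
Then $T(10,19)$ and the refill give $[u,9]$.

In every script, the number of spikes that $\sigma_3$ receives in each step is the same for all counter values on which that script is run. In particular, it is 2 throughout $\F^{10}$ in both cases. So the rules of Section~\ref{sec:scripts} are well defined, and each instruction is simulated in a bounded number of steps.

\subsection{Halting}
We first show that $\sigma_4$ does not fire too early. In the steps described so far, every load is 1, 2 or 3. A step of load 1 is followed by at most 11 consecutive steps of load 3, the maximum occurring in $DEC(2)$.

If $\sigma_4$ holds $n\le36$ spikes, it keeps them when $n\equiv1\pmod3$. Otherwise its next content is just the load. By induction, its content is congruent to 1 modulo 3 only when it equals $1+3j$ and the last $j+1$ loads were $1,3,\dots,3$. Here $j\le11$, so the content never exceeds 36, and $\sigma_4$ does not fire. It also follows that $\sigma_4$ holds exactly one spike after two consecutive steps of loads 2 and 1.

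Now suppose $C$ reaches $q_h$ with output $x=x_o$. Then $(\sigma_1,\sigma_2)$ is $[1,9]$, and $\sigma_3$ is at slot 0 of station $\nu(h,x)$. For $1\le e\le K$, put $j=K+12-e\ge12$ and
\[
H(e)=\F\,\Z\,\F^{K(2j+5)}\,\Z\ \F^{j}\ \Z^{2j+1}.
\]
The successive parts of this word have the following effect.
\[
\begin{array}{l|l|l}
\text{after} & (\sigma_1,\sigma_2) & \sigma_4\\ \hline
\F\,\Z\,\F^{K(2j+5)}\,\Z & [1,\,2j+12] & 1\\
\F^j & [j+1,\,j+12] & 3j+1\\
\Z^{2j} & [1,12] & 6j+1\\
\Z & \ev{1,11} & 6j+3=N-6e
\end{array}
\]
The last column is correct because $\sigma_4$ stays congruent to 1 modulo 3 during $\F^j$, ends that part with at least 37 spikes, and has no rule between 37 and $N-6$.

Let $r_x$ be slot $L$ of station $\nu(h,x)$, so that $r_x-r_{x-1}=hW$. We give $\sigma_3$ the rules
\[
s^{r_x}/s^{hW+1}\to s\quad(x\ge2),\qquad s^{r_1}\to s,\qquad s^{r_0}\to s.
\]
Suppose $\sigma_1$ is nonempty and $\sigma_2$ is even. From $r_x$ with $x\ge1$, neuron $\sigma_3$ passes through $r_{x-1},\dots,r_1,1,2$, and so executes $\F^x\Z$. From $r_0$ it executes $\F\Z$ and also ends with 2 spikes.

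\paragraph{Case $x\ge1$.}
Since $K$ is coprime to 3, we can choose $e$ with $3e+x\equiv2\pmod K$. We attach to station $\nu(h,x)$ the script $H(e)\,\F^{3e-1}$, with target $r_x$. The steps after $H(e)$ are then
\[
\F^{3e}\ \F^{x-1}\,\Z,
\]
where each $\F$ has load 2 and the $\Z$ has load 1.

During $\F^{3e}$ the content of $\sigma_4$ is odd, so it avoids $N-3$, and it rises to $N$. Thus $\sigma_4$ fires in the next step, at time $\tau$ say. This consumes one spike, so its content is even and greater than $N$ after each of the remaining $\F$ steps. After the final $\Z$ it is the odd number $N+2x-2$. Hence $\sigma_4$ fires for the second time at $\tau+x$. It is left with an even number of spikes greater than $N-3$, and has no applicable rule.

After the final $\Z$, neuron $\sigma_1$ is empty, $\sigma_3$ holds 2 spikes, and $\sigma_2$ holds
\[
11P+3+2(3e+x-1)\equiv5\pmod P.
\]
This is a hole. So the system halts with output $x$.

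\paragraph{Case $x=0$.}
We use the script $H(1)$ with target $r_0$. The steps $\F\Z$ that follow give $(0,\,11P+5,\,2,\,N-3)$. Neuron $\sigma_4$ fires once and the system halts.

\paragraph{The rule set and the running time.}
For $x_3\ge2$, the rules at station $\nu(i,x_3+K)$ are those at station $\nu(i,x_3)$, with their contents shifted by $KhW$ and the same numbers of spikes consumed. So the number of spikes that $\sigma_3$ consumes is an ultimately periodic function of its content. It takes finitely many values $b$, and each is taken on a set described by a regular expression $E_b$. The rules $E_b/s^b\to s$ therefore form a finite, deterministic set of standard rules.

Reading the input takes $O(x_1+x_2)$ steps, each instruction takes $O(1)$ steps, and the output takes $x_o+O(1)$ steps. The constants depend only on $C$. If $C$ does not halt, the simulation continues forever and $\sigma_4$ never fires.
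\end{proof}

Applying Theorem~\ref{thm:main} to the universal machine of Section~\ref{sec:cm} gives our main conclusion.

\begin{corollary}\label{cor:universal}
There is a deterministic, strongly universal SN P system with 4 neurons and standard rules without delay. It simulates Turing machines with an exponential overhead.
\end{corollary}

With a single input, the factor $\kappa$ is not needed.

\begin{theorem}\label{thm:unary}
The following hold for SN P systems with standard rules without delay.
\begin{enumerate}
\item[(a)] For every partial recursive function $f$ there is a deterministic system $\Pi$ with 4 neurons such that $\Pi(10^{x-1}1)=f(x)$ for all $x\ge1$.
\item[(b)] Every recursively enumerable set of positive integers is generated by a system with 4 neurons.
\item[(c)] For every such set there is a deterministic system with 3 neurons that halts on $10^{x-1}1$ exactly when $x$ belongs to the set.
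\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ compute $f(x)$ from the counter values $(x,0,0)$. We change only the initialisation of $\Pi_C$. Station $K$ has no scripts so far. Let $z$ be its slot 1, and start at $z$ the script $\F\,\Z\,\F^{K-1}\,\Z\,T(2,4)$, with station $\nu(1,0)-K+3=4$ as its target. By Table~\ref{tab:rules},
\begin{align*}
(x+2,10P+5)&\xrightarrow{\F}(x+3,10P+5)\xrightarrow{\Z}(x+3,10P+4)\\
&\xrightarrow{\F^{K-1}\Z}[x+2,11].
\end{align*}
Then $T(2,4)$ and the refill give $[x+1,9]$, with $\sigma_3$ at slot 0 of station $\nu(1,0)$. This encodes the initial configuration of $C$. So it is enough to reach $(x+2,\,10P+5,\,z)$.

For (a), start from $(3,\,10P+5,\,z-5,\,0)$ and give $\sigma_3$ the rule $s^{z-4}/s^2\to s$. As in Section~\ref{sec:input}, the contents at time $t_{x+1}$ are $(x+3,\,10P+5,\,z-3)$. Two $\Z$ steps give $(x+3,\,10P+4,\,z-1)$ and then $(x+2,\,10P+5,\,z)$.

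For (b), let $f$ be the identity on the given set and undefined elsewhere. Start from $(3,\,10P+5,\,z,\,0)$ and give $\sigma_3$ a second rule at $z$, namely $s^z/s^2\to s$. Choosing this rule exactly $x-1$ times gives $(x+2,\,10P+5,\,z)$. Choosing it forever gives no output.

In both cases the bound of 11 on runs of load 3 after a step of load 1 still holds, so $\sigma_4$ behaves as before. For (c), apply (a) to the function used in (b) and delete $\sigma_4$, which does not affect the other neurons.
\end{proof}

When the number of neurons is unrestricted, delays and forgetting rules can both be eliminated~\cite{PanPaun}. If the input and output may be encoded, this costs no additional neuron.

\begin{theorem}\label{thm:noforget}
There is a deterministic universal SN P system with 4 neurons and standard rules that has neither delays nor forgetting rules.
\end{theorem}
\begin{proof}
Let $C$ be the following machine. On input $x$, it decodes $\lfloor\sqrt{x}\rfloor$ as a triple $(i,y,r)$ by iterated Cantor pairing, and computes $\phi_i(y)$ in $c_3$, leaving the other counters at zero. It then executes an $INC(3)$, empties $c_3$ with a single looping $DEC(3)$, executes another $INC(3)$, and halts. We call these two increments the \emph{signal instructions}.

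Take the system of Theorem~\ref{thm:unary}(a) for $C$, and delete the synapse $(1,4)$. Give $\sigma_4$ the single rule $(s^M)^+/s\to s$ and $M-1$ initial spikes, where $M$ is an even number chosen below. Every load in Table~\ref{tab:steps} is now smaller by 1.

A \emph{round} is the sequence of steps from one encoded configuration to the next. We also count as a round the steps from time $t_x$ to the first encoded configuration. Every round begins with a step of load 2 and ends with steps of loads 1 and 0.

For $u\ge1$ and $v\ge2$, each of the words
\[
\F\,\Z\,\F^{2K}\,\Z\qquad\text{and}\qquad \F\,\Z\,\F^2\,\Z\,\F^{2K-2}\,\Z
\]
leads from $[u,v]$ back to $[u,v]$. Their total loads are $2K+3$ and $2K+4$, which are coprime. Fix a large number $A\equiv K\pmod2$. By inserting copies of these words just before each $T(d,p)$, we make the total load before the refill equal to $A+1$ in the rounds of signal instructions, and to $A$ in all other rounds.

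We then fix $L$ and $W$ for the longer scripts. By the proof of Lemma~\ref{lem:refill}, a refill has total load $B=(K-3)(W/2+1)+3$. Since 4 divides $W$, we have $B\equiv K\pmod2$. We put $M=A+B$, which is even.

To encode $(i,y)$, let $w\ge M$ be the code of $(i,y,M)$. Choose $x\equiv1\pmod M$ with $w^2\le x<(w+1)^2$, and use the input $10^{x-1}1$. Up to time $t_x$ the content of $\sigma_4$ is odd, so it does not fire. At time $t_x$ its content is $-1$ modulo $M$.

An ordinary round passes over a multiple of $M$ in its first step and ends at $-1$ modulo $M$, so $\sigma_4$ does not fire. A signal round reaches the next multiple of $M$ just before its last step. In that step $\sigma_4$ fires and returns to $-1$ modulo $M$. All rounds of the $DEC(3)$ loop have the same length. So the output is $a\,\phi_i(y)+b$ for constants $a>0$ and $b$, and there is no output if $\phi_i(y)$ is undefined.

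Finally, replace each halting script by $\F\Z^3\F\Z$ with target slot $L$, and delete the rule at that slot. This word leads from $[1,9]$ to $(0,6P+5)$. Its first step has load 2 and its total load is 5, so the system halts without another firing of $\sigma_4$.
\end{proof}

\section{Lower bounds for small universal SN P systems}\label{sec:lower}
Neary~\cite[Theorem~4]{N09} proved that an extended SN P system with 3 neurons, whose output neuron fires a bounded number of times, can be simulated in nondeterministic logarithmic space. We repeat his argument in a form that also covers the generation of sets.

\begin{proposition}[after Neary]\label{prop:lower}
Let $\Pi$ have at most 3 neurons, with standard or extended rules and with delays allowed. For each input word, including the empty word, the set of possible outputs is ultimately periodic and can be computed from that word.
\end{proposition}
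\begin{proof}
Consider a computation up to the second firing of the output neuron. Each of the other two neurons sends the other at most as many spikes as it consumes. Their total content, counting spikes that are waiting on a delay, therefore grows only through the input and the firings of the output neuron. So it has a computable bound.

Choose $m$ larger than the number of spikes removed by any rule, and such that the applicability of every rule is periodic from $m$ on, with period $p$. Once the output neuron holds at least $3m$ spikes, its content stays above $m$ up to its second firing. From then on, only its content modulo $p$ matters.

The computations are thus described by a computable finite graph. The lengths of the paths in this graph from a first firing to a second firing form a computable ultimately periodic set. The graph also shows whether the system can halt after exactly one firing.
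\end{proof}

\begin{corollary}
For SN P systems with standard rules, with or without delays, exactly 4 neurons are needed for each of the following: universality, strong universality, computing all unary partial recursive functions, and generating all recursively enumerable sets of positive integers. For universality the minimum remains 4 if forgetting rules are forbidden.
\end{corollary}
\begin{proof}
The upper bounds are Corollary~\ref{cor:universal} and Theorems~\ref{thm:unary} and~\ref{thm:noforget}. By Proposition~\ref{prop:lower}, a system with at most 3 neurons produces an output on a decidable set of inputs, and generates an ultimately periodic set.
\end{proof}

Theorem~\ref{thm:unary}(c) is also optimal. With two neurons the number of spikes cannot grow once the input has been read, so halting is decidable. As for running time, Neary~\cite{Ncomplexity} proved that no universal SN P system simulates Turing machines with less than exponential time and space overheads. So the exponential overhead in Corollary~\ref{cor:universal} cannot be avoided by adding neurons.

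\section{Conclusion}
The boundary between universality and non-universality lies between 3 and 4 neurons for standard rules, just as it does for extended rules. Extended rules, delays and forgetting rules therefore make no difference to the minimum number of neurons.

We have not tried to minimise the number of rules or the size of their regular expressions, and both are large in $\sigma_3$. Two questions about encodings also remain. We do not know whether Theorem~\ref{thm:main} holds with $\kappa=1$, or whether 4 neurons give strong universality without forgetting rules.

\end{document}
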